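\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bD}{\mathbb D}
\newcommand{\bd}{\mathbf d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\AS}{AS}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\End}{End}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{The Full Chern Character of the Index over \'Etale Groupoids}
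\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Chern character, in the periodic cyclic homology of $C^\infty_c(G)$, of the index of an elliptic family that is invariant under a proper cocompact action of an \'etale groupoid $G$. The groupoid need not be Hausdorff, the action need not be free, and the index may be paired with any cyclic cocycle.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the index of a family of elliptic operators whose parameter space is the orbit space of a smooth \'etale groupoid $G$. Connes computed the pairing of such an index with the cyclic cocycles that come from the cohomology of $BG$ \cite[Section III.7.$\gamma$, Theorem 12]{Co}. Gorokhovsky and Lott proved his formula for Dirac-type operators by means of superconnections \cite[Theorem 6]{GL1}. They assume that $G$ is Hausdorff, acts freely and has a length function, and that the cocycle comes from a closed graded trace on an algebra of forms with superexponential decay. We remove all of these assumptions and determine the whole Chern character of the index, for any elliptic pseudodifferential family.

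The answer is easiest to describe for a cross-product groupoid. Let a countable group $\Gamma$ act arbitrarily on a manifold $N$, and properly and cocompactly on a manifold $P$. Let $P\to N$ be an equivariant submersion and let $D$ be an invariant elliptic family on its fibers, with principal symbol $\sigma$. Suppose that $\tau$ is an even cyclic cocycle on $C^\infty_c(N)\rtimes\Gamma$ which is concentrated at the conjugacy class of $\gamma$, and let $Z_\gamma$ be the centralizer. If $\gamma$ has finite order then $\tau$ determines a twisted cohomology class $\Phi_\tau$ on $(EZ_\gamma\times N^\gamma)/Z_\gamma$, and we show that
\begin{equation}\label{cross}
\langle \ch(\Ind(D)),\tau\rangle=\int_{P^\gamma/Z_\gamma}\AS(\sigma)\,\nu^*\Phi_\tau .
\end{equation}
Here $\nu$ is the classifying map and $\AS(\sigma)$ is the Atiyah-Segal-Singer class. If $\gamma$ has infinite order then the pairing is zero.

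We now pass to the general case. Let $G$ be a smooth \'etale groupoid whose unit space $G^{(0)}$ is a Hausdorff manifold of dimension $q$. Let $X$ be a compact orbifold, not necessarily effective, presented by a proper Hausdorff \'etale groupoid $\cX$. Let $f:\cX\to G$ be a smooth functor which is a submersion on the units. Then $F=\ker df$ is the tangent bundle of a foliation of $X$, of some rank $p$. There are two basic examples. If $P$ is a proper cocompact $G$-manifold then $X=P/G$, the groupoid $\cX$ is the pullback of $P\rtimes G$ to a finite union of charts, and leafwise operators on $X$ are $G$-invariant families on $P$. If $X$ is any compact foliated orbifold then we can take $G$ to be its holonomy groupoid on a complete transversal.

Let $D$ be a leafwise elliptic classical pseudodifferential operator from $E^+$ to $E^-$, with principal symbol $\sigma$. Put $\cA=C^\infty_c(G)$. The index of $D$ has a Chern character $\ch(\Ind(D))\in HP_0(\cA)$, recalled in Section \ref{S5}.

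The inertia orbifold $IX$ consists of pairs $(x,\gamma)$, with $\gamma$ in the isotropy group of $x$. Over $IX$ we have the fixed subbundle $F^\gamma\subset F$, of rank $p_\gamma$, and its orientation bundle $o$. Put
\begin{equation}\label{ASclass}
\AS(\sigma)=\pr_*\left(\frac{\ch_\gamma\big(\sigma|_{(F^\gamma)^*}\big)\,\Td(F^\gamma\otimes\C)}{\ch_\gamma\big(\lambda_{-1}((F/F^\gamma)\otimes\C)\big)}\right)\in H^*(IX;o).
\end{equation}
Here $\ch_\gamma(E)=\tr(\gamma\exp(-\nabla^2/2\pi i))$, and $\pr_*$ is integration over the fibers of $(F^\gamma)^*$. Its sign convention, which depends only on $p_\gamma$, is the one for which the Atiyah-Singer formula (\ref{families}) has no sign.

The elements of $G$ of finite order form a manifold $I$, on which $G$ acts by conjugation. Let $IG$ be the resulting \'etale groupoid and let $H_w(IG)$ be its homology with complex coefficients, in the sense of Crainic and Moerdijk \cite{CrM}. The functor $f$ induces a submersion $\nu:IX\to IG$. In Section \ref{S2} we give explicit constructions of maps
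\[
\nu_*:H^*(IX;o)\to\bigoplus_wH_w(IG),\qquad
\iota:\prod_{w\ \mathrm{even}}H_w(IG)\to HP_0(\cA).
\]
The first is integration along the leaves. The second depends only on $G$.

\begin{theorem}\label{T1}
In $HP_0(C^\infty_c(G))$, we have
\begin{equation}\label{main}
\ch(\Ind(D))=\iota\big(\nu_*\AS(\sigma)\big).
\end{equation}
\end{theorem}

If $\tau$ is any even cyclic cocycle on $\cA$, put $\Phi_\tau=\tau\circ\iota$. By Poincar\'e duality \cite{CrM}, this is a cohomology class of $IG$, twisted by the orientation bundle of $I$. Writing $\nu^*$ for the transpose of $\nu_*$, equation (\ref{main}) gives
\begin{equation}\label{pairing}
\langle\ch(\Ind(D)),\tau\rangle=\int_{IX}\AS(\sigma)\,\nu^*\Phi_\tau .
\end{equation}
There is no assumption on the growth or the support of $\tau$, on the parity of $p$, or on orientability.

The proof has two parts. We can arrange that $D$ and its parametrix move supports by a very small amount. The traces that make up the Chern character are then sums over small simplices near the fixed point sets. We regard such a sum as a closed current on $IX$. Its cohomology class $z(\sigma)$, the localized index, makes no reference to $G$.

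\begin{theorem}\label{T2}
For any compact foliated orbifold, $z(\sigma)=\AS(\sigma)$ in $H^*(IX;o)$.
\end{theorem}

We prove this without heat kernels or embeddings. The class $z(\sigma)$ is natural under any change of the transverse parameters. In particular, we can use the points of $X$ themselves as parameters, attaching to each point a small ball in its leaf. This replaces the foliation by a fiber bundle. A second use of the same device shows that $z$ is linear over vector bundles. The Atiyah-Singer families theorem and Poincar\'e duality then determine $z$.

\begin{theorem}\label{T3}
In $HP_0(C^\infty_c(G))$, we have $\ch(\Ind(D))=\iota(\nu_*z(\sigma))$.
\end{theorem}

Theorem \ref{T1} is the combination of Theorems \ref{T2} and \ref{T3}.

Let us compare this with earlier work. Besides \cite{Co,GL1}, formulas at the units were proved by Gorokhovsky-Lott for foliation groupoids \cite{GL2}, by Pflaum-Posthuma-Tang for proper actions of Lie groupoids \cite{PPT}, and by Perrot for improper actions \cite{Pe2}. Away from the units, the closest result is the higher Lefschetz formula of Piazza-Posthuma-Song-Tang \cite{PPST}. It is (\ref{cross}) in the case when $N$ is a point, $\Gamma$ is finitely generated and $D$ is of Dirac type. Also for groups, Carrillo Rouse-Wang-Wang \cite{CWW} constructed and computed a pairing of cyclic cocycles with the topological side of the Baum-Connes map. When $G$ is a point, (\ref{main}) is Kawasaki's theorem \cite{Kaw}. For Hausdorff groupoids, Perrot gave residue formulas for cocycles that are localized at suitable submanifolds of isotropy \cite{Pe1}. Benameur-Heitsch proved fixed point formulas for leaf-preserving diffeomorphisms and holonomy-invariant currents \cite{BH}, and Qiao-So-Wang studied isotropy pairings for proper \'etale groupoids \cite{QSW}. We do not know of an earlier cohomological formula for all cocycles, even for cross-product groupoids.

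We use several ideas of other authors. The localization of the index near the diagonal is due to Connes-Moscovici \cite{CoM}. The use of a module structure to reduce a higher index theorem to the Atiyah-Singer theorem appears in Nistor's work \cite{Ni}. The relation between $HP_*(\cA)$ and $H_*(IG)$ is due to Brylinski-Nistor \cite{BN} and Crainic \cite{Cr}. Our chain map $\Psi$ is a twisted form of Connes' map $\Phi$ \cite[Section III.2.$\delta$]{Co}, written as a JLO cochain in the manner of Gorokhovsky \cite{Go}.

Our results are cohomological. We do not extend the local limit formula for superconnection forms in \cite{GL1}. Nor do we address which cocycles extend to the $K$-theory of $C^*_r(G)$.

The paper is organized as follows. In Section \ref{S2} we construct $\iota$ and $\nu_*$. In Section \ref{S3} we associate a cycle of small simplices to $D$. In Section \ref{S4} we define $z(\sigma)$ and prove Theorem \ref{T2}. In Section \ref{S5} we prove Theorem \ref{T3} and draw some consequences.

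\section{Loops of Finite Order}\label{S2}

In this section we define the part of the cyclic complex of $\cA$ that lives on loops of finite order. We map it quasi-isomorphically to a complex that computes $H_*(IG)$. We then define integration along the leaves.

We follow \cite{Cr,CrM} for non-Hausdorff spaces. Thus $\Gamma_c$ of a c-soft sheaf is the span, in the product of all of the stalks, of the compactly supported sections over Hausdorff open sets. Such sections push forward under \'etale maps, by summation over the fibers. We take $\cA=C^\infty_c(G)$ in this sense. It maps onto Connes' version of the algebra, so cocycles on the latter are included. The $(k+1)$-st tensor power of $\cA$ is $C^\infty_c(G^{k+1})$. In the $(b,B)$-complex, the first factor of $a_0\otimes\cdots\otimes a_k$ is allowed to be an adjoined unit when $k>0$.

We use three known facts.
\begin{enumerate}
\item[(A)] Call $(g_0,\dots,g_k)\in G^{k+1}$ a loop if it is composable and $r(g_0)=s(g_k)$. Taking germs along the loops maps the $(b,B)$-complex of $\cA$ to a complex $C^{\mathrm{loop}}$. This induces isomorphisms on Hochschild, cyclic and periodic cyclic homology \cite[Lemma 3.34 and Proposition 4.1]{Cr}, \cite{BN}.
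\item[(B)] Let $\gamma$ be a germ of a finite order diffeomorphism which fixes a point $x$. The map $a_0\otimes\cdots\otimes a_k\mapsto\frac1{k!}a_0\,da_1\cdots da_k$ is a quasi-isomorphism from the $\gamma$-twisted Hochschild complex of germs at $x$ to the germs of forms on the fixed point set, with zero differential \cite[Lemma 3.5]{Cr}, \cite{BN}.
\item[(C)] The homology of an \'etale groupoid, with coefficients in a chain complex of sheaves, is invariant under stalkwise quasi-isomorphisms. Suppose that the complex is bounded below and that each term is a direct summand of a sheaf induced from a c-soft sheaf on the units. Then the homology is computed by the coinvariants of $\Gamma_c$ \cite{CrM}.
\end{enumerate}

\subsection{The map $\iota$}
Suppose that $\gamma\in G$ is a loop and that $\gamma^\ell$ is a unit. Since the units are open, a small bisection through $\gamma$ has $\ell$-th power equal to the unit. Hence $I$ is open in the space of loops in $G$, and is locally the fixed point set of a diffeomorphism of finite order. So $I$ is a manifold, possibly non-Hausdorff and of nonconstant dimension. Let $C^{\mathrm{ell}}\subset C^{\mathrm{loop}}$ be the subcomplex of compactly supported sections over the open set of loops whose product is in $I$.

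Let $\gamma\in I$ be based at $x$. Given $v_0,\dots,v_k\in G^x=r^{-1}(x)$, put $v_{k+1}=\gamma v_0$ and $g_i=v_i^{-1}v_{i+1}$. In this way the loops with product in $I$ are identified with the tuples $(\gamma;v_0,\dots,v_k)$, modulo the free action of $G$. We write a germ at such a loop as a tensor $a_0\otimes\cdots\otimes a_k$ of matrices indexed by $G^x$. The only entry of $a_i$ is a germ of a function at $x$, in position $(v_i,v_{i+1})$. These tensors form a complex $\mathcal K$ of induced $IG$-sheaves, and $C^{\mathrm{ell}}=\Gamma_c(I;\mathcal K)_G$. The operators $b$ and $B$ have their usual form, except that a matrix which is moved from the end to the front is acted on by $\gamma^{-1}$. Our formulas will involve only finite jets, so it suffices to check them on elementary tensors.

Let $\Lambda^*$ be the sheaf on $I$ whose stalk at $\gamma$ is the exterior algebra on generators $\eps_v$, $v\in G^x$. Let $\partial$ be the odd derivation with $\partial\eps_v=1$. It anticommutes with $d$ on $\Omega^*_I\otimes\Lambda^*$. Put
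\[
\cC^{m,n}=\Gamma_c(I;\Omega^m_I\otimes\Lambda^{n+1})_G,\qquad m,n\ge0 .
\]
We work modulo $\Lambda^0$ and use the differential $-(d+\partial)$. With the notation
\begin{equation}\label{simp}
\beta\otimes[v_0,\dots,v_n]=(-1)^{m+n}\beta\,\eps_{v_0}\cdots\eps_{v_n},\qquad\beta\in\Omega^m_I,
\end{equation}
this is the usual differential on forms tensored with alternating simplicial chains. We say that $\cC^{m,n}$ has \emph{degree} $m+n$ and \emph{weight} $w=n-m$. By (C), the homology in weight $w$ is $H_w(IG)$. When graded by degree, $(\cC,-\partial,-d)$ is a mixed complex. Since $m\le q$,
\[
HP_0(\cC)=\prod_{w\ \mathrm{even}}H_w(IG).
\]
The weight $w$ part of $HC_{2k}(\cC)$ is $H_w(IG)$ as soon as $2k\ge w+2q$.

Let $\bar\eps_v$ be the average of $\eps_{\gamma^jv}$ over $j\in\Z/\ell\Z$, where $\gamma^\ell$ is a unit. It does not depend on $\ell$, so it is locally constant in $(\gamma,v)$. Let $\eta$ be the diagonal matrix with entries $\bar\eps_v$. Then $\eta$ is $\gamma$-invariant, $\eta^2=0$, $d\eta=0$ and $\partial\eta=1$. For a matrix $a$, let $\tr_\gamma a$ be the pullback of $\sum_va(v,\gamma v)$ to $I$. This is a $\gamma$-twisted graded trace.

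Introduce a variable $t\in[0,\infty)$ and put
\begin{equation}\label{conn}
\bd=d+\partial+dt\,\frac{\partial}{\partial t},\qquad
\nabla=\bd+t[\eta,\cdot\,],\qquad\Theta=t+dt\,\eta .
\end{equation}
Then $\nabla^2=[\Theta,\cdot\,]$, $\nabla\Theta=0$ and $\tr_\gamma\circ\nabla=\bd\circ\tr_\gamma$. Suppose that $Y=Y^0-dt\,Y^1$ is $e^{-t}$ times a polynomial in $t$, and that $Y^0|_{t=0}$ contains no $\eps$'s. Put $\langle Y\rangle=\int_0^\infty Y^1\,dt$, modulo $\Lambda^0$. Integrating $\partial Y^0/\partial t$ gives
\begin{equation}\label{stokes}
\langle\bd Y\rangle=-(d+\partial)\langle Y\rangle .
\end{equation}

Consider the JLO expression \cite{JLO,Go}
\[
J(a_0\otimes\cdots\otimes a_k)=\int_{\Delta^k}\tr_\gamma\big(a_0\,e^{-s_0\Theta}\,\nabla a_1\,e^{-s_1\Theta}\cdots\nabla a_k\,e^{-s_k\Theta}\big)\,ds .
\]
It satisfies $\bd J=J\circ(b+B)$. Indeed, the term of $\bd J$ in which $\nabla$ acts on $a_0$ is $J\circ B$. The terms containing $\nabla^2a_j=[\Theta,a_j]$ are derivatives along the simplex, and they integrate to $J\circ b$. Put $\Psi=\langle J\rangle$. Since $e^{-s\Theta}=e^{-st}(1-s\,dt\,\eta)$, the value of $\Psi$ on $a_0\otimes\cdots\otimes a_k$ is
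\begin{equation}\label{Psi}
\frac1{(k+1)!}\sum_{j=0}^k(-1)^j\int_0^\infty e^{-t}\tr_\gamma\big(a_0\nabla a_1\cdots\nabla a_j\;\eta\;\nabla a_{j+1}\cdots\nabla a_k\big)\,dt,
\end{equation}
where $\nabla a=da+t[\eta,a]$. This has degree $k$. From (\ref{stokes}), $\Psi b=-\partial\Psi$ and $\Psi B=-d\Psi$. The construction is $G$-equivariant, so it gives a map of mixed complexes $\Psi:C^{\mathrm{ell}}\to\cC$.

\begin{proposition}\label{P1}
The map $\Psi$ induces isomorphisms on Hochschild, cyclic and periodic cyclic homology.
\end{proposition}
\begin{proof}
It suffices to treat Hochschild homology. We may omit the tensors with an adjoined unit, since they form a $b'$-complex, which is contracted by inserting the germ of $1$ at a unit. By (C), it is then enough to consider the stalks at a point $\gamma$.

Index the summands of $\mathcal K_\gamma$ by $(v_1,\dots,v_{k+1})$. The $i$-th face map deletes $v_{i+1}$ and acts on the germs by the $i$-th twisted Hochschild face. So $\mathcal K_\gamma$ comes from the tensor product of two simplicial vector spaces. One is the chains on the full simplex with vertex set $G^x$, and the other is the complex in (B). By the Eilenberg-Zilber theorem, the subcomplex given by a constant tuple $(v,\dots,v)$ is quasi-isomorphic to $\mathcal K_\gamma$. On this subcomplex, $[\eta,a_i]=0$ and (\ref{Psi}) is
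\[
\frac1{k!}\,\bar\eps_v\,a_0\,da_1\cdots da_k .
\]
The augmentation $\partial:\Omega^*_I\otimes\Lambda^1\to\Omega^*_I$ is a quasi-isomorphism from the stalk of the target, and it turns this into the map in (B).
\end{proof}

\begin{definition}
The map $\iota$ is multiplication by $(2\pi i)^{-w/2}$ on $H_w(IG)$, followed by
\[
HP_0(\cC)\xrightarrow{\ \Psi^{-1}\ }HP_0(C^{\mathrm{ell}})\longrightarrow HP_0(C^{\mathrm{loop}})\cong HP_0(\cA).
\]
\end{definition}

\subsection{The map $\nu_*$}
Let $\cD$ be the sheaf on $IX$ of $o$-valued forms whose coefficients, in foliated coordinates, are smooth functions of the transverse variables with values in distributions in the leaf variables. It is a fine resolution of $o$, by the Poincar\'e lemma in each set of variables. We give a form of degree $p_\gamma-w$ the weight $w$. Integration along the leaves is defined so that it is linear for transverse forms written on the left. It takes compactly supported sections of $\cD$ to smooth forms.

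Consider the complex $\widetilde\cC$ of invariant sections of $\cD\otimes\nu^{-1}\Lambda^{*+1}$ over the units of the inertia groupoid of $\cX$. We view it as a tensor product complex, as in (\ref{simp}). Choose $\phi\in C^\infty_c(\cX^{(0)})$ whose translates sum to $1$, and put
\[
\vartheta(x)=\sum_{\alpha\in\cX^x}\phi(s(\alpha))\,\eps_{f(\alpha)} .
\]
This is invariant and $\partial\vartheta=1$. Multiplication by $\vartheta$ contracts the augmented complex in the simplicial direction. Hence the augmentation $\widetilde\cC\to\Gamma(IX;\cD)$ is a quasi-isomorphism.

Any element of $\widetilde\cC$ is the sum of the translates of a compactly supported section, which is unique in the coinvariants. Integrating that section along the fibers of $\nu$ defines a chain map $\int_F:\widetilde\cC\to\cC$.

\begin{definition}
The map $\nu_*$ is the inverse of the augmentation, on homology, followed by $\int_F$.
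\end{definition}

\noindent{\bf Remark :} Up to signs, the inverse of the augmentation is multiplication by $\sum_n\vartheta(d\vartheta)^n$. So on a cocycle given by forms on the nerve of $IG$, the map $\nu^*$ is pullback followed by the \v Cech-de Rham collating formula.

\section{Leafwise Operators and Traces}\label{S3}

In this section we write the index projection as a matrix indexed by points in the leaves. We apply the formalism of Section \ref{S2} to it, and obtain a cycle made of small simplices. The groupoid $G$ plays no role here.

Let $(X,F)$ be any foliated orbifold, of codimension $q$, with a leafwise Riemannian metric. Let $U\subset X$ be an open set with compact closure. All data and identities are required only on a fixed compact neighborhood of $\overline U$. If $X$ is compact then we take $U=X$. We fix once and for all the order of the elliptic symbols under consideration.

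A \emph{chart} consists of a presentation $O/H$ of an open subset of $X$, with $H$ finite, and an equivariant submersion $O\to T$ whose fibers are connected plaques. We fix finitely many charts and a radius $R>0$ such that each point of our compact neighborhood has a representative whose leafwise $R$-ball is a convex subset of its plaque. All calculations take place in such balls. A leafwise operator of propagation at most $\delta$ is given in each chart by an $H$-invariant smooth family on the plaques, with kernel supported within $\delta$ of the diagonal. The families must be compatible with changes of chart.

Let $\bD\subset\R^p$ be the open unit ball.

\begin{definition}
A \emph{system of size $\delta$} for an elliptic symbol $\sigma$ consists of:
\begin{enumerate}
\item a Hausdorff manifold $\cT$ and an \'etale map $\psi:\cT\times\bD\to X$ which, in the charts, embeds each $\{x\}\times\bD$ in a plaque with diameter at most $\delta$;
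\item a smooth real function $\chi$ on $\cT\times\bD$, with support proper over $X$, such that $\chi^2$ sums to $1$ over each fiber of $O\times_X(\cT\times\bD)\to O$;
\item an embedding $\kappa$ of $\psi^*(E^+\oplus E^-)$ in a trivial bundle $\C^r$, with a left inverse $\kappa'$;
\item a leafwise operator $D$ with principal symbol $\sigma$ and a parametrix $D'$, both of propagation at most $\delta$.
\end{enumerate}
\end{definition}

Systems of any size exist, by a partition of unity. At any one time we use only expressions with a bounded number of factors. We write $O(\delta)$ for a multiple of $\delta$ that depends on this bound and on the fixed charts. We take $\delta$ so small that these multiples are less than $R$.

The operators $S_+=1-D'D$ and $S_-=1-DD'$ are smoothing. As in \cite{CoM,GL1}, we use the idempotents
\[
\Pi=\begin{pmatrix}S_+^2&S_+(1+S_+)D'\\S_-D&1-S_-^2\end{pmatrix},\qquad
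\Pi_0=\begin{pmatrix}0&0\\0&1\end{pmatrix},
\]
whose difference is smoothing.

A \emph{vertex} of a chart is a point $v$ of $O\times_X(\cT\times\{0\})$. The vertices form a manifold which is \'etale over $T$ and on which $H$ acts freely. A vertex has a position in $O$, and it determines an embedding $\psi_v$ of $\bD$ in its plaque. Put
\[
U_v\xi=\chi\,\kappa\,\psi_v^*\xi,\qquad U_v'\zeta=(\psi_v)_*(\chi\,\kappa'\zeta).
\]
On each plaque, $\sum_vU_v'U_v=1$. Hence $A\mapsto\big(A(v,w)\big)=(U_vAU_w')$ is multiplicative. It takes leafwise operators to $H$-invariant matrices, whose entries are operators on $C^\infty(\bD;\C^r)$ with compactly supported kernels. Let $Q$ and $Q_0$ be the matrices of $\Pi$ and $\Pi_0$. Their entries vanish unless $v$ and $w$ are within $O(\delta)$ of each other. The entries and their derivatives along $T$ act on both smooth functions and distributions. So a product of them is smoothing as soon as one factor is, and its trace is cyclic.

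Fix $h\in H$ and pull everything back to $T^h$. Take an odd generator $\eps_{[v]}$ for each $\langle h\rangle$-orbit $[v]$ of vertices, with $\partial\eps_{[v]}=1$. Let $\eta$ be the diagonal matrix with entries $\eps_{[v]}$, and define $\bd$, $\nabla$ and $\Theta$ by (\ref{conn}). If $Y(Q)$ is an expression built from $Q$, $\eta$, $t$ and $\bd$, put
\begin{equation}\label{reltr}
\tr'_hY=\sum_v\Tr\big(Y(Q)-Y(Q_0)\big)(v,hv),
\end{equation}
modulo the terms without $\eps$'s. The difference in (\ref{reltr}) is smoothing. A given monomial in the $\eps$'s receives contributions only from the finitely many vertices near the orbits that occur in it. Hence $\tr'_h$ is a graded trace, and $\tr'_h\circ\nabla=\bd\circ\tr'_h$.

A \emph{small chain} assigns to each chart and each $h\in H$ a locally finite sum of terms $\beta\,\eps_{[v_0]}\cdots\eps_{[v_n]}$, $n\ge0$, where $\beta$ is a form on $T^h$. In each term, the union of the orbits $[v_i]$ must have diameter $O(\delta)$. The assignment must be compatible with $H$ and with changes of chart. We define the differential, degree and weight as for $\cC$, and use the notation (\ref{simp}). A nonzero term of (\ref{reltr}) comes from a path of short steps from $v$ to $hv$. Since the order of $h$ is bounded, $\langle\tr'_hY\rangle$ is a small chain.

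The compression of $\nabla$ by $Q$ has curvature $\Theta_Q=Q\Theta Q+Q(\nabla Q)^2$. Put
\begin{equation}\label{omega}
\omega=\big\langle\tr'_h\big(Qe^{-\Theta_Q}\big)\big\rangle
=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_0^\infty e^{-t}\,\tr'_h\big(\eta\,Q\,(\nabla Q)^{2k}\big)\,dt .
\end{equation}
Only even weights occur. The component $\omega_w$ of weight $w$ involves only $2k\le w+2q$, so it is defined once $\delta$ is small in terms of $w$. We use the standard Chern character
\[
\ch(Q)=Q+\sum_{k\ge1}(-1)^k\frac{(2k)!}{k!}\,(Q-\tfrac12)\otimes Q^{\otimes2k}.
\]

\begin{lemma}\label{L1}
Each $\omega_w$ is a cycle. Let $\omega'$ be the result of applying formula (\ref{Psi}), with $\tr'_h$ in place of $\tr_\gamma$, to $\ch(Q)$. Then $\omega'_w-\omega_w$ is the boundary of a small chain.
\end{lemma}
\begin{proof}
The Bianchi identity gives $\bd\,\tr'_h(Qe^{-\Theta_Q})=0$. The first claim follows from (\ref{stokes}).

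Since $\nabla Q$ anticommutes with $Q-\frac12$,
\[
(-1)^j\,\tr'_h\big((Q-\tfrac12)(\nabla Q)^j\,\eta\,(\nabla Q)^{2k-j}\big)=\tr'_h\big(\eta\,(Q-\tfrac12)(\nabla Q)^{2k}\big)
\]
for each $j$. Hence $\omega'=\omega-\frac12\Xi$, where $\Xi$ is the right-hand side of (\ref{omega}) with the undifferentiated factor $Q$ omitted. The $k=0$ term of $\Xi$ vanishes, by (\ref{reltr}).

Put $\alpha=(2Q-1)\nabla Q$ and let $\Theta_s$ be the curvature of $\nabla+s[\alpha,\cdot\,]$. At $s=1$ this connection preserves $Q$, so $\langle\tr'_he^{-\Theta_1}\rangle$ is the sum of the expressions (\ref{omega}) for $Q$ and $1-Q$. This sum is $\Xi$. At $s=0$ we have $\tr'_he^{-\Theta_0}=0$. The transgression formula now gives
\[
\Xi=-\Big\langle\bd\int_0^1\tr'_h\big(\alpha\,e^{-\Theta_s}\big)\,ds\Big\rangle .
\]
The integrand has no $\eps$'s when pulled back to $t=0$. By (\ref{stokes}), $\Xi$ is a boundary.
\end{proof}

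\section{The Localized Index}\label{S4}

In this section we turn $\omega$ into a cohomology class $z(\sigma)$ and establish its formal properties. We then show that these properties force $z(\sigma)=\AS(\sigma)$.

Consider a term of a small chain, with orbits $[v_0],\dots,[v_n]$. Let $\mu_i$ be the uniform probability measure on the positions of the vertices in $[v_i]$. For $\lambda\in\Delta^n$, let $\Delta(\lambda)$ be the Riemannian center of mass of $\sum_i\lambda_i\mu_i$ in the plaque \cite{Kar}. It is fixed by $h$, and depends smoothly on $\lambda$ and on the point of $T^h$. It is compatible with faces and with permutations of the orbits. We obtain a smooth family, parametrized locally by $T^h$, of singular simplices in the plaques of $O^h$.

Such a family defines a local section $[\Delta]$ of $\cD$ of weight $n$, namely the pushforward of the function $1$ from the parameter space times $\Delta^n$. We fix its sign, which depends only on $n$ and $p_\gamma$, so that $d[\Delta]=[\partial\Delta]$ and so that a family of points has leafwise integral $1$. For $n>0$ the leafwise integral of $[\Delta]$ is zero, for degree reasons. The rule
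\[
\Delta_*\big(\beta\otimes[v_0,\dots,v_n]\big)=\beta\wedge[\Delta]
\]
defines a chain map from small chains to $\Gamma(IU;\cD)$. Put $S_w=\Delta_*\omega_w$. It is closed, and it vanishes if $w>p$.

\begin{definition}
The \emph{localized index} is $z(\sigma)=\sum_w(2\pi i)^{w/2}[S_w]\in H^*(IU;o)$.
\end{definition}

We say that a map $\varphi:(X',F')\to(X,F)$ of foliated orbifolds is \emph{admissible} if it is injective on isotropy groups and $d\varphi$ is an isomorphism from $F'$ to $\varphi^*F$. There is no condition in the transverse directions. Symbols and sections of $\cD$ pull back under admissible maps, and $\AS$ is natural under them.

\begin{proposition}\label{P2}
For sufficiently small $\delta$, the class $z(\sigma)$ does not depend on the system or the metric. It has the following properties.
\begin{enumerate}
\item If $\varphi$ is admissible and $\varphi(U')\subset U$, then $z(\varphi^*\sigma)=\varphi^*z(\sigma)$.
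\item The class $z(\sigma)$ is additive under direct sums and invariant under homotopy.
\item Suppose that a finite group $C$ acts on a submersion of manifolds $W\to Y$, with $Y$ compact, and that $X=W/C$ is foliated by the fibers. If $E$ is pulled back from a $C$-vector bundle on $Y$, then $z(\sigma\otimes E)=z(\sigma)\ch_\gamma(E)$.
\item Suppose that $Z\to M$ is a fiber bundle of closed manifolds, on which a finite cyclic group $C=\langle\gamma\rangle$ acts fiberwise, and that $X=Z/C$ is foliated by the fibers. Then $\int_{Z^\gamma/M}z(\sigma)$ is $\ch_\gamma$ of the index of the family, an element of $K^0_C(M)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first pull back a system under an admissible map $\varphi$. Give $X'$ the pulled-back leafwise metric. Then $\varphi$ is an isometry on small leafwise balls near $\overline{U'}$, in charts. The map $\varphi$ is transverse to $\cT\times\{0\}$ and injective on isotropy, so $\cT'=X'\times_X(\cT\times\{0\})$ is a manifold. We keep its part over a neighborhood of $\overline{U'}$. There the discs lift, along with $\chi$, $\kappa$, $D$ and $D'$. The vertices in corresponding balls are in bijection. The matrices, the chain $\omega$ and the simplices all pull back. Hence the forms $S_w$ for the new system are the pullbacks of the original ones.

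Now take two systems, with indices $0$ and $1$. Foliate $X\times\R$ by $F\times0$. Let $\theta(u)$ be a smooth function which is $0$ for $u\le0$ and $\pi/2$ for $u\ge1$. Put
\begin{equation}\label{interp}
\begin{gathered}
\cT=(\cT_0\sqcup\cT_1)\times\R,\qquad\chi=(\chi_0\cos\theta,\ \chi_1\sin\theta),\\
D=D_0\cos^2\theta+D_1\sin^2\theta .
\end{gathered}
\end{equation}
Interpolate the metrics in the same way, and choose a parametrix which is $D'_0$ for $u\le0$ and $D'_1$ for $u\ge1$. This is a system of size $O(\delta)$. Vertices at which $\chi$ vanishes do not contribute. So the resulting closed forms restrict at $u=0$ and $u=1$ to those of the two given systems, which are therefore cohomologous.

This proves the independence, and (1) follows. Homotopy invariance is (1) applied to the two ends of $X\times\R$. For additivity, use the same $\psi$ and $\chi$ for both summands.

For (3), choose $\psi$ so that it lifts to $W$. Write $E$ as the image of an equivariant projection $\pi:Y\to\End(\rho)$, where $\rho$ is a representation of $C$. Tensor $D$ and $D'$ with the identity of $E$, and $\kappa$ with the inclusion of $E$ in $\rho$. Each vertex $v$ is the translate of a lifted one by some $c_v\in C$, and $Q(v,w)$ is replaced by $Q(v,w)\otimes\rho(c_v)^{-1}\pi\rho(c_w)$. Conjugation by the locally constant diagonal matrix $\rho(c_v)$ commutes with $\nabla$. It changes the new idempotent to $Q\otimes\pi$, and it inserts $\rho(h)$ in the trace. Since
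\[
\Theta_{Q\otimes\pi}=\Theta_Q\otimes\pi+Q\otimes\pi(d\pi)^2,
\]
the chain $\omega$ is multiplied by the form $\tr(\rho(h)\,\pi\,e^{-\pi(d\pi)^2})$ on $T^h$. This proves (3).

For (4), only the $0$-simplices contribute to the fiber integral. Their total contribution is $\partial$ applied to the part of $\omega$ which is linear in the $\eps$'s. By (\ref{omega}), this is
\[
\Tr\Big(\gamma\big(\Pi\,e^{-(\Pi\nabla^0\Pi)^2}-\Pi_0\,e^{-(\Pi_0\nabla^0\Pi_0)^2}\big)\Big),
\]
where $\nabla^0=\sum_vU_v'\circ d\circ U_v$ is an invariant connection on the bundle of fiberwise sections. The class of this Chern-Weil form is unchanged under invariant deformations of $D$ and $D'$, of any propagation. Add a bundle $M\times\rho$ to the domain of $D$, which changes both sides of (4) by its Chern character. For suitable $\rho$, we can deform $D$ by an invariant smoothing family so that it is onto \cite[Part IV]{AS}. Take $D'$ to be a right inverse. Then $S_-=0$, the operator $S_+$ projects onto the kernel bundle, and $\Pi=S_+\oplus1$. The form becomes the Chern character form of the kernel. The powers of $2\pi i$ in $z(\sigma)$ give the normalization of $\ch_\gamma$.
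\end{proof}

In the setting of Proposition \ref{P2}(4), the equivariant families index theorem \cite{AS,ASe} (see also \cite{LM}) says that
\begin{equation}\label{families}
\ch_\gamma(\Ind(D))=\int_{Z^\gamma/M}\AS(\sigma)\in H^*(M;\C).
\end{equation}

\begin{lemma}\label{L2}
In the setting of Proposition \ref{P2}(4), suppose that $M$ is oriented and even-dimensional. Then $z(\sigma)=\AS(\sigma)$ on $Z^\gamma$.
\end{lemma}
\begin{proof}
Let $E$ be any $C$-vector bundle on $Z$. Let $W$ be an invariant tubular neighborhood of the diagonal in $Z\times_MZ$. Foliate it by the fibers of the first projection $\pr_1$. The second projection induces an admissible map $W/C\to Z/C$. On $W$, the equivariant bundles $\pr_1^*E$ and $\pr_2^*E$ are isomorphic. By parts (1) and (3) of Proposition \ref{P2}, on a neighborhood of the diagonal we have
\[
\pr_2^*z(\sigma\otimes E)=z(\pr_2^*\sigma\otimes\pr_1^*E)=\pr_2^*z(\sigma)\cdot\pr_1^*\ch_\gamma(E).
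\]
Restricting to the diagonal gives $z(\sigma\otimes E)=z(\sigma)\ch_\gamma(E)$.

The class $\AS$ has the same property. Put $y=z(\sigma)-\AS(\sigma)$. From Proposition \ref{P2}(4) and (\ref{families}), applied to $\sigma\otimes E$,
\[
\int_{Z^\gamma}y\,\ch_\gamma(E)=0\qquad\text{for all }E .
\]
By the localization theorem \cite{Se}, the classes $\ch_\gamma(E)$ span $H^{\mathrm{even}}(Z^\gamma;\C)$. On each component of $Z^\gamma$, the degrees in $y$ have the parity of $p_\gamma$, which is the parity of the dimension of the component. Also, $o$ is the orientation bundle of $Z^\gamma$. By Poincar\'e duality, $y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For any symbol, put $y(\sigma)=z(\sigma)-\AS(\sigma)$. This is additive, homotopy invariant and natural under admissible maps. Fix a component $Y$ of $IX$.

We first choose a smooth map $M\to Y$, from a closed oriented even-dimensional manifold, which is injective on cohomology with coefficients in $o$. By Pardon's theorem \cite{Pa}, the compact orbifold $Y$ is $\widetilde Y/U(n)$ for some closed manifold $\widetilde Y$. Take $(\widetilde Y\times V)/U(n)$, where $V$ is a highly connected Stiefel manifold of $n$-frames. Then pass to the orientation cover and, if necessary, multiply by a circle.

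The automorphism $\gamma$ has constant order on $Y$, and generates a cyclic group $C$. The map $M\to Y$ amounts to a map $M/C\to X$ which is injective on isotropy, where $C$ acts trivially on $M$. The bundle $F$ pulls back to a $C$-vector bundle $F_M$ on $M$. Let $W\subset F_M$ be a small open disc bundle, foliated by its fibers. The leafwise exponential map gives an admissible map $\varphi:W/C\to X$. The pullback of $y(\sigma)$ to $M$ is the restriction of $y(\varphi^*\sigma)$ to the zero section. We must show that this vanishes.

Since $W$ retracts equivariantly to $M$, a symbol on $W$ is determined up to homotopy by its restriction $\sigma_M$ over $M$. So the restriction of its class $y$ to $M$ is an additive function $\bar y(\sigma_M)$. Embed $W$ in the sphere bundle $Z=S(F_M\oplus\R)$, as a neighborhood of the section $(0,1)$. By Lemma \ref{L2}, $\bar y(\sigma_M)=0$ whenever $\sigma_M$ extends to an invariant elliptic symbol on the fibers of $Z\to M$.

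Let $F_Z$ be the vertical tangent bundle of $Z$. Then $F_Z\oplus\R$ is the pullback of $F_M\oplus\R$, by an equivariant isomorphism which is the identity along the section. By Bott periodicity, the restriction $K^0_C(F_Z^*)\to K^0_C(F_M^*)$ is onto. Hence there is a symbol $\sigma_Z$ on $Z$ such that $\sigma_M\oplus\sigma_1$ is homotopic to $\sigma_Z|_M\oplus\sigma_2$. Here $\sigma_1$ and $\sigma_2$ are the appropriate power of $|\xi|$ times the identity, on bundles over $M$. These two symbols also extend to $Z$. By additivity, $\bar y(\sigma_M)=0$.
\end{proof}

\section{The Index and Its Chern Character}\label{S5}

In this section we return to the functor $f:\cX\to G$. We recall the definition of the index and compare its Chern character with $\nu_*z(\sigma)$, first in bounded degrees and then in periodic cyclic homology. We end with some consequences.

We take the charts $O$ to be open subsets of $\cX^{(0)}$, with $T\subset G^{(0)}$ and with $O\to T$ given by $f$. We use systems in which $\cT$ is a finite disjoint union of open sets $T_a\subset G^{(0)}$, and $\psi$ identifies $T_a\times\bD$ with a subset of a chart, compatibly with $f$. A given elliptic operator belongs to such a system of any size, after a change by a smoothing operator.

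A vertex $v$ is now an arrow of $\cX$ from a point $(x,0)\in T_a\times\bD$ to a point of a chart. We call $a$ its \emph{type}, and we call $v$ \emph{tautological} if it is a unit arrow. Every vertex is the translate of a unique tautological one. Since $G$ is \'etale, $f(v)$ is unchanged when $v$ is continued along a plaque. In particular, each $h\in H$ gives elements $f(h)\in I$ over $T^h$, and $f(hv)=f(h)f(v)$.

Let $A$ be a leafwise operator of propagation $O(\delta)$. Consider the pairs $(u,v)$ of nearby vertices in a plaque, where $u$ is tautological of type $a$ and $v$ has type $b$. They form a Hausdorff manifold, which is \'etale over $G$ by $(u,v)\mapsto f(v)$. Let $j(A)_{ab}$ be the pushforward of the compactly supported operator-valued function $A(u,v)$. Then $j$ is multiplicative for convolution. The idempotents $j(\Pi)$ and $j(\Pi_0)$ are multipliers of a matrix algebra over $C^\infty_c(G\times\bD\times\bD)$, and their difference lies in this algebra. The $K_0$-class of the pair is the index $\Ind(D)$. For a $G$-manifold, this is the usual index class \cite{Co,GL1}, with the invariant smoothing operators embedded in a stabilization of $\cA$. Its Chern character is represented by the periodic cycle
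\begin{equation}\label{cycle}
c=\Tr\big(\ch(j(\Pi))-\ch(j(\Pi_0))\big).
\end{equation}
Here $\Tr$ sends $A_0\otimes\cdots\otimes A_k$ to the function $\Tr(A_0(g_0)\cdots A_k(g_k))$ on $G^{k+1}$.

Two systems for the same $D$ are joined by the smooth path (\ref{interp}), with a linear interpolation of the parametrices. The usual transgression formula shows that their cycles differ by a boundary $(b+B)u$. The chain $u$ is an integral over the path of differences of traces of tensors, whose factors are the idempotents and products of these with their derivatives. All of these factors have propagation $O(\delta)$.

\begin{lemma}\label{L3}
Fix $k$ and let $\delta$ be sufficiently small.
\begin{enumerate}
\item In degrees at most $2k+1$, the germs of $c$ and $u$ along the loops lie in $C^{\mathrm{ell}}$.
\item In $HC_{2k}(\cC)$, the class of $\Psi(c)$ is the image of $\sum_w\nu_*[S_w]$.
\end{enumerate}
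\end{lemma}
\begin{proof}
A component of $c$ or $u$ of degree $l$ is the pushforward to $G^{l+1}$ of a compactly supported function of $l+1$ pairs of nearby vertices. Because of the matrix trace, the second vertex of each pair has the same type as the first vertex of the next pair, cyclically. Over a loop, these two vertices also come from the same point of $\cT$. So we can translate the pairs and join them into a string $v_0,\dots,v_{l+1}$ in one plaque, with $v_0$ tautological. The vertices $v_0$ and $v_{l+1}$ come from the same point of $\cT$. Hence $v_{l+1}=hv_0$ for a unique $h\in H$, which preserves the plaque. The product of the loop is $f(h)$, which has finite order. (A tensor with an adjoined unit has one pair fewer, and is treated in the same way.) This proves (1).

The same description computes $\Psi(c)$. Let $\omega^\circ$ be the part of the chain $\omega'$ of Lemma \ref{L1} in which the summation vertex in (\ref{reltr}) is tautological. It is compactly supported, and the sum of its translates is $\omega'$. By (\ref{Psi}), we obtain $\Psi(c)$ from $\omega^\circ$ by the substitutions
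\begin{equation}\label{subst}
h\mapsto f(h),\qquad\eps_{[v]}\mapsto\bar\eps_{f(v)} .
\end{equation}

We now define a chain map $L$ from small chains to $\widetilde\cC$. Write an alternating simplex as the signed average of its orderings. To an ordered simplex, apply the Alexander-Whitney formula
\[
\beta\otimes(v_0,\dots,v_n)\longmapsto\sum_{i=0}^n\beta\wedge[\Delta(v_0,\dots,v_i)]\otimes[v_i,\dots,v_n],
\]
and make the substitution (\ref{subst}) in the last factor. The augmentation retains only the term $i=n$, so its composition with $L$ is $\Delta_*$. Leafwise integration retains only the term $i=0$, so $\int_FL\omega'=\Psi(c)$. By Lemma \ref{L1} and the definition of $\nu_*$, for each $w\le2k$ we have
\[
\Big[\int_FL\omega'_w\Big]=\Big[\int_FL\omega_w\Big]=\nu_*[\Delta_*\omega_w]=\nu_*[S_w]
\]
in $H_w(IG)$. Only these weights occur in degrees at most $2k$. This proves (2).
\end{proof}

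\begin{proof}[Proof of Theorem \ref{T3}]
Choose systems of decreasing sizes $\delta_i$, $i\ge1$, with cycles $c_i$ and transgressions $c_i-c_{i+1}=(b+B)u_i$. Take $\delta_i$ so small that Lemma \ref{L3} applies to $c_i$ and $u_i$ with $k=i$. Let $u_i'$ be the part of $u_i$ in degrees greater than $2i+1$. The sum $\sum_iu_i'$ is finite in each degree, so
\[
c_\infty=c_1-(b+B)\sum_iu_i'
\]
represents $\ch(\Ind(D))$. For each $k$, in degrees at most $2k$ we have
\[
c_\infty=c_k+(b+B)\sum_{i<k}(u_i-u_i').
\]
By Lemma \ref{L3}(1), the germs of $c_\infty$ lie in $C^{\mathrm{ell}}$ in all degrees, and $\Psi(c_\infty)$ has the same class as $\Psi(c_k)$ in $HC_{2k}(\cC)$. Let $k\to\infty$ in Lemma \ref{L3}(2). It follows that the component of $[\Psi(c_\infty)]$ in $H_w(IG)$ is $\nu_*[S_w]$, for every $w$. The powers of $2\pi i$ in $z(\sigma)$ and $\iota$ cancel, and the theorem follows.
\end{proof}

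This completes the proof of Theorem \ref{T1}. When $G$ is Hausdorff, it gives an exact criterion for the index to be detected by cyclic cohomology.

\begin{corollary}\label{C1}
If $G$ is Hausdorff then $\iota$ is injective. In this case, $\Ind(D)$ pairs nontrivially with some cyclic cocycle if and only if $\nu_*\AS(\sigma)\ne0$.
\end{corollary}
\begin{proof}
The units are open and closed in $G$. So the loops whose product has a given order $\ell$ form an open and closed set of loops, and define a direct summand of $C^{\mathrm{loop}}$. The groups $H_w(IG)$ are the direct sums of their parts of order $\ell$. By (A) and Proposition \ref{P1}, a nonzero element of $H_w(IG)$ therefore has nonzero image in $HC_{2k}(\cA)$ when $2k\ge w+2q$, and different weights remain independent. Such an image is detected by a linear functional. Now apply Theorem \ref{T1}.
\end{proof}

\begin{corollary}\label{C2}
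Formula (\ref{cross}) holds for every $\gamma\in\Gamma$ of finite order. If $P^\gamma$ is empty, and in particular if $\gamma$ has infinite order, then every cocycle concentrated at the conjugacy class of $\gamma$ pairs trivially with $\Ind(D)$.
\end{corollary}
\begin{proof}
Take $G=N\rtimes\Gamma$. Then $IX$ is the disjoint union of the orbifolds $P^\gamma/Z_\gamma$, over the conjugacy classes. The groupoid $IG$ is equivalent to the disjoint union of the groupoids $N^\gamma\rtimes Z_\gamma$, over the classes of finite order. The maps $\nu_*$ and $\iota$ respect the conjugacy classes, so the claim follows from (\ref{pairing}).
\end{proof}

\begin{corollary}\label{C3}
Let $X$ be a compact foliated manifold and let $G$ be its holonomy groupoid on a complete transversal, Hausdorff or not. For every even cyclic cocycle $\tau$ on $C^\infty_c(G)$,
\[
\langle\ch(\Ind(D)),\tau\rangle=\int_X\pr_*\big(\ch(\sigma)\Td(F\otimes\C)\big)\,\nu^*\Phi_\tau .
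\]
In particular, the pairing depends only on the restriction of $\Phi_\tau$ to the units $G^{(0)}\subset I$.
\end{corollary}
\begin{proof}
Here $IX=X$, and $\nu$ takes values in the units. Apply (\ref{pairing}).
\end{proof}

\begin{thebibliography}{99}
\bibitem{ASe} M. Atiyah and G. Segal, The index of elliptic operators II, Ann. of Math. 87 (1968), 531--545.
\bibitem{AS} M. Atiyah and I. Singer, The index of elliptic operators I, III, IV, Ann. of Math. 87 (1968), 484--530 and 546--604; 93 (1971), 119--138.
\bibitem{BH} M.-T. Benameur and J. Heitsch, The higher fixed point theorem for foliations I. Holonomy invariant currents, arXiv:0911.3602.
\bibitem{BN} J.-L. Brylinski and V. Nistor, Cyclic cohomology of \'etale groupoids, $K$-Theory 8 (1994), 341--365.
\bibitem{CWW} P. Carrillo Rouse, B.-L. Wang and H. Wang, Topological $K$-theory for discrete groups and index theory, arXiv:2012.12359.
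\bibitem{Co} A. Connes, \emph{Noncommutative Geometry}, Academic Press, 1994.
\bibitem{CoM} A. Connes and H. Moscovici, Cyclic cohomology, the Novikov conjecture and hyperbolic groups, Topology 29 (1990), 345--388.
\bibitem{Cr} M. Crainic, Cyclic cohomology of \'etale groupoids: the general case, $K$-Theory 17 (1999), 319--362.
\bibitem{CrM} M. Crainic and I. Moerdijk, A homology theory for \'etale groupoids, J. Reine Angew. Math. 521 (2000), 25--46.
\bibitem{Go} A. Gorokhovsky, Characters of cycles, equivariant characteristic classes and Fredholm modules, Comm. Math. Phys. 208 (1999), 1--23.
\bibitem{GL1} A. Gorokhovsky and J. Lott, Local index theory over \'etale groupoids, J. Reine Angew. Math. 560 (2003), 151--198.
\bibitem{GL2} A. Gorokhovsky and J. Lott, Local index theory over foliation groupoids, Adv. Math. 204 (2006), 413--447.
\bibitem{JLO} A. Jaffe, A. Lesniewski and K. Osterwalder, Quantum $K$-theory I. The Chern character, Comm. Math. Phys. 118 (1988), 1--14.
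\bibitem{Kar} H. Karcher, Riemannian center of mass and mollifier smoothing, Comm. Pure Appl. Math. 30 (1977), 509--541.
\bibitem{Kaw} T. Kawasaki, The index of elliptic operators over $V$-manifolds, Nagoya Math. J. 84 (1981), 135--157.
\bibitem{LM} K. Liu and X. Ma, On family rigidity theorems I, Duke Math. J. 102 (2000), 451--474.
\bibitem{Ni} V. Nistor, Higher index theorems and the boundary map in cyclic cohomology, Doc. Math. 2 (1997), 263--295.
\bibitem{Pa} J. Pardon, Enough vector bundles on orbispaces, Compos. Math. 158 (2022); arXiv:1906.05816.
\bibitem{Pe1} D. Perrot, Local index theory for certain Fourier integral operators on Lie groupoids, arXiv:1401.0225.
\bibitem{Pe2} D. Perrot, Index theory for improper actions: localization at units, arXiv:1612.04090.
\bibitem{PPT} M. Pflaum, H. Posthuma and X. Tang, The transverse index theorem for proper cocompact actions of Lie groupoids, J. Differential Geom. 99 (2015), 443--472.
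\bibitem{PPST} P. Piazza, H. Posthuma, Y. Song and X. Tang, Higher Lefschetz formulas on $\Gamma$-proper manifolds, arXiv:2512.14318.
\bibitem{QSW} Y. Qiao, B. K. So and H. Wang, An invariant higher index pairing under Morita equivalence for proper \'etale groupoids, arXiv:2611.11982.
\bibitem{Se} G. Segal, Equivariant $K$-theory, Publ. Math. IH\'ES 34 (1968), 129--151.
\end{thebibliography}
\end{document}
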